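\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{On the range of harmonic maps and Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\let\thefootnote\relax\footnotetext{\emph{Keywords:} harmonic map,
asymptotic direction, Parseval's identity, Picard theorems.}}

\begin{abstract}
J.~G.~Llorente, extending J.~Lewis' harmonic form of the Little Picard
Theorem, showed that the range of a nonconstant harmonic map of the plane
has two opposite asymptotic directions. We prove this in about a page, from
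Parseval's identity and one-variable calculus. The argument also applies at
an isolated singularity, where it gives the Great Picard Theorem.
\end{abstract}

\section{Introduction and main results}\label{sec:1}

By the Little Picard Theorem, a nonconstant entire function misses at most
one value. The search for elementary proofs goes back to Borel (\cite{B}).
One of the most economical approaches grew out of work of Eremenko--Sodin
(\cite{ES}), Eremenko--Lewis (\cite{EL}) and Lewis (\cite{L}), and involves
only harmonic functions; see \cite{E} for a survey. It rests on the
following statement.

\begin{theorem*}[Lewis]
Two real harmonic functions $u$, $v$ in $\C$ are constant as soon as, for
some $K>0$,
\begin{equation}\label{lewis}
|u^+-v^+|\le K \qquad\text{and}\qquad \max(u,v)\ge -K .
\end{equation}
\end{theorem*}

This contains Picard's theorem, because \eqref{lewis} holds with $K=\log 2$
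for $u=\log|h|$ and $v=\log|h-1|$ whenever $h$ omits $0$ and $1$.

Llorente (\cite{Ll}) identified the geometric property of the region
\eqref{lewis} that is responsible for Lewis' theorem. We adopt his
terminology. A \emph{harmonic map} is a function $f=u+iv$ with $u$ and $v$
real and harmonic, and $\mathcal R_f$ is its range.

\begin{defn}[Asymptotic directions]
For $\mathcal R\subset\C$, let $\mathcal D(\mathcal R)$ be the set of all
$\xi$ with $|\xi|=1$ that can be written as $\xi=\lim\varepsilon_nw_n$,
where $w_n\in\mathcal R$, $\varepsilon_n>0$ and $\varepsilon_n\to0$. Its
elements are the \emph{asymptotic directions} of $\mathcal R$. The
directions $\xi$ and $-\xi$ form an \emph{antipodal pair}.
\end{defn}

\begin{example}\label{ex}
Let $f=u+iv$ satisfy \eqref{lewis} and let $a+ib\in\mathcal D(\mathcal
R_f)$. Multiplying \eqref{lewis} by $\varepsilon_n$ and passing to the limit
gives $a^+=b^+$ and $\max(a,b)\ge0$. Thus $\mathcal D(\mathcal R_f)$ lies in
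$\{e^{i\pi/4},-1,-i\}$, which has no antipodal pair.
\end{example}

So Lewis' theorem is a special case of the main result of \cite{Ll}
(Theorem~1.1 there). The purpose of this note is to give that result a
simple proof.

\begin{theorem}[Llorente]\label{thm1}
If $f:\C\to\C$ is a harmonic map and there is no antipodal pair in
$\mathcal D(\mathcal R_f)$, then $f$ is constant.
\end{theorem}

The only earlier proof known to us is Llorente's, which takes up sections
2--5 of the arXiv version of \cite{Ll}. He normalizes the range, selects
discs by Lewis' Harnack-type lemma, rescales $f$ on them and extracts a
limit map. He then compares the zero sets of linear combinations of the
components of this limit, and finds the antipodal pair by an infinite
iteration on nested cones.

The proof below needs none of these steps. If $f$ is homogeneous of degree
$m\ge1$, then $f(e^{i\pi/m}z)=-f(z)$ and the theorem is clear. For a general
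$f$ we rotate each circle centered at the origin by the angle $\pi/m$, where
$m$ is now the mean degree of the Fourier expansion of $f$ on that circle.
Parseval's identity bounds the mean square of $f(z)+f(e^{i\pi/m}z)$ in terms
of the derivative of $1/m$. If there were no antipodal pair, this bound
would force $1/m$ to become negative.

Two classical ideas lie behind the argument. One is the principle of
Wiman--Valiron theory that an entire function behaves like a monomial near
points of maximum modulus on suitable circles (see \cite{H}); this is itself
a known route to Picard's theorem. The other is Rosenbloom's (\cite{Ro})
treatment of the terms of a power series as a probability distribution,
whose variance is the derivative of its mean. The remark in section
\ref{sec:3} makes the connection precise. We use no theorem from either
source. What we add is the combination of the inequality in Lemma
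\ref{sum} with the quadratic estimate in Lemma \ref{rot}, which we have not
found in the literature.

Since only large circles matter, the same proof works in a neighborhood of
infinity.

\begin{theorem}\label{thm2}
If $f:\{|z|>1\}\to\C$ is a harmonic map and there is no antipodal pair in
$\mathcal D(\mathcal R_f)$, then $f(z)=\beta\log|z|+O(1)$ as $z\to\infty$,
for some $\beta\in\C$.
\end{theorem}

In particular, let $h$ be analytic in $\{|z|>1\}$ and omit $0$ and $1$. By
Example \ref{ex}, Theorem \ref{thm2} applies to $\log|h|+i\log|h-1|$. Hence
$h$ grows at most like a power of $|z|$, and its singularity at infinity is
not essential. This is the Great Picard Theorem. A proof of it by Lewis'
method was given by Girela (\cite{G}).

Sections \ref{sec:2} and \ref{sec:3} each contain one lemma. Theorem
\ref{thm1} is deduced from them in section \ref{sec:4}, and Theorem
\ref{thm2} in section \ref{sec:5}.

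\section{A basic fact about asymptotic directions}\label{sec:2}

In the absence of antipodal pairs, two large points of a set cannot nearly
cancel.

\begin{lemma}\label{sum}
Let $\mathcal R\subset\C$ and suppose that there is no antipodal pair in
$\mathcal D(\mathcal R)$. Then there is $C>0$ such that
\begin{equation}\label{nocancel}
|a|^2\le C\,\bigl(1+|a+b|^2\bigr)\qquad\text{for all }a,b\in\mathcal R .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are $a_n,b_n\in\mathcal R$ with
$|a_n|^2>n(1+|a_n+b_n|^2)$. Put $\varepsilon_n=1/|a_n|$. Then
$\varepsilon_n\to0$ and $\varepsilon_n(a_n+b_n)\to0$. Along a subsequence,
$\varepsilon_na_n$ tends to some $\xi$ with $|\xi|=1$, and then
$\varepsilon_nb_n\to-\xi$. So $\pm\xi\in\mathcal D(\mathcal R)$, a
contradiction.
\end{proof}

\section{The rotation lemma}\label{sec:3}

Let $f:\C\to\C$ be a nonconstant harmonic map. For $x,t\in\R$, write
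$r=e^{x/2}$ and define
\begin{align*}
S(x)&=\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^2\,d\theta,\\
T(x,t)&=\frac1{2\pi}\int_0^{2\pi}
   \bigl|f(re^{i\theta})+f(re^{i(\theta+t)})\bigr|^2\,d\theta .
\end{align*}

\begin{lemma}\label{rot}
The function $S$ is smooth, $S$ and $S'$ are positive, and there is $c>0$
such that $S(x)\ge ce^x$ for $x\ge0$. The positive function $q=S/S'$
satisfies
\begin{equation}\label{key}
T\bigl(x,\pi q(x)\bigr)\le-\pi^2\,q'(x)\,S(x)\qquad\text{for all }x\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Each component of $f$ is the real part of an entire function, so
\[
f(re^{i\theta})=\sum_{n\in\Z}c_n\,r^{|n|}e^{in\theta},
\]
with absolute convergence for every $r$. By Parseval's identity,
\[
S(x)=\sum_{n\in\Z}|c_n|^2e^{|n|x},\qquad
T(x,t)=\sum_{n\in\Z}|c_n|^2e^{|n|x}\,|1+e^{int}|^2 .
\]
The first sum is an everywhere convergent power series in $e^x$, so it can
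be differentiated term by term. Since $c_n\ne0$ for some $n\ne0$, the
assertions about $S$ follow.

A chord is no longer than its arc, so
$|1+e^{int}|=|e^{i|n|t}-e^{i\pi}|\le\bigl||n|t-\pi\bigr|$. Therefore
\[
T(x,t)\le\sum_{n\in\Z}|c_n|^2e^{|n|x}\bigl(|n|t-\pi\bigr)^2
       =t^2S''(x)-2\pi t\,S'(x)+\pi^2S(x).
\]
At $t=\pi S/S'$ the right side equals
$\pi^2\bigl(SS''/(S')^2-1\bigr)S=-\pi^2q'S$.
\end{proof}

\begin{remark}
In Rosenbloom's language, give $n\in\Z$ the probability
$|c_n|^2e^{|n|x}/S(x)$. Then $|n|$ has mean $m=S'/S$, which is also known as
Almgren's frequency of $f$, and variance $\sigma^2=m'$. Thus
$-q'=\sigma^2/m^2$. The last step of the next section amounts to the
classical fact, a case of Borel's growth lemma, that $\sigma/m$ cannot stay
away from $0$ as $x\to+\infty$. This ratio is studied in detail in
\cite{CFFM}.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec:4}

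Suppose that $f$ is not constant. Let $C$ be given by Lemma \ref{sum} for
$\mathcal R=\mathcal R_f$, and let $S$, $T$, $q$ be as in section
\ref{sec:3}. Fix $x\in\R$ and put $r=e^{x/2}$, $t=\pi q(x)$. Apply
\eqref{nocancel} to $a=f(re^{i\theta})$ and $b=f(re^{i(\theta+t)})$, average
over $\theta$ and use \eqref{key}:
\[
S(x)\le C\bigl(1+T(x,t)\bigr)\le C\bigl(1-\pi^2q'(x)S(x)\bigr).
\]
Dividing by $CS(x)$, we get
\[
\pi^2q'(x)\le\frac1{S(x)}-\frac1C .
\]
As $x\to+\infty$ the right side tends to $-1/C<0$, so $q(x)\to-\infty$. This
is impossible, because $q>0$. \qed

\begin{remark}
The dimension of the target played no role. With coefficients
$c_n\in\C^N$, the same proof gives Theorem \ref{thm1} for harmonic maps
$f:\C\to\R^N$ and every $N$.
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec:5}

A real harmonic function in $\{|z|>1\}$ is a constant multiple of $\log|z|$
plus the real part of an analytic function (\cite{ABR}, Chapter 9). Apply
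this to both components of $f$ and separate the negative powers in the
Laurent series. We obtain
\[
f(z)=g(z)+\beta\log|z|+O(1)\qquad\text{for }|z|\ge e^{1/2},
\]
where $\beta\in\C$ and $g:\C\to\C$ is a harmonic map. We must show that $g$
is constant.

On the circle $|z|=e^{x/2}$, with $x\ge1$, we have $|f-g|\le Ax$ for a
constant $A$. Hence Lemma \ref{sum}, applied to $\mathcal R_f$, gives
$C_1>0$ such that
\[
|g(z)|^2\le C_1\bigl(x^2+|g(z)+g(w)|^2\bigr)
\qquad\text{for }|z|=|w|=e^{x/2},\quad x\ge1 .
\]
If $g$ is not constant, form $S$, $T$, $q$ with $g$ in place of $f$.
Averaging as in section \ref{sec:4} yields
\[
\pi^2q'(x)\le\frac{x^2}{S(x)}-\frac1{C_1}\qquad\text{for }x\ge1 .
\]
Since $S(x)\ge ce^x$, the right side tends to $-1/C_1$. This again
contradicts $q>0$. \qed

\end{document}
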